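\documentclass[oneside,leqno,10pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\newcommand{\qc}{\mathtt{qc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\step}[1]{\par\smallskip\noindent{\scshape #1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
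\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Equiv}{Equiv}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Gabriel's Theorem for Quasi-separated Algebraic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quasi-separated algebraic space, together with an arbitrary $\Gm$-gerbe on it, is determined by its abelian category of twisted quasi-coherent sheaves.
This extends a theorem of Calabrese and Groechenig, which requires the space to be quasi-compact and separated.
Quasi-separatedness cannot be dropped.
The main tool is a version of Hensel's lemma for left exact functors.
When the space is locally noetherian or locally separated we also prove, with no flatness assumption, that every equivalence comes from an isomorphism of gerbes.
This finer statement turns out to be false for quasi-separated spaces in general.
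\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Gabriel proved in \cite{gabriel} that two noetherian schemes with equivalent categories of quasi-coherent sheaves are isomorphic.
By work of Rosenberg and Gabber \cite{rosenberg,brandenburg} the same holds for all quasi-separated schemes.
The twisted version, conjectured by C\u{a}ld\u{a}raru, was studied by Perego \cite{perego}, proved for smooth projective varieties by Canonaco and Stellari \cite{CS}, and proved for Brauer classes on quasi-compact and quasi-separated schemes by Antieau \cite{antieau}.
Calabrese and Groechenig \cite{CG} went beyond schemes: they treat arbitrary $\Gm$-gerbes on algebraic spaces, provided the spaces are quasi-compact and \emph{separated}.

The purpose of this paper is to prove the reconstruction theorem for algebraic spaces under the same hypothesis as for schemes.

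\begin{thm*}[Theorem \ref{main}]
Let $X$ and $Y$ be quasi-separated algebraic spaces over a ring $R$, carrying $\Gm$-gerbes $\alpha$ and $\beta$.
Every $R$-linear equivalence $F\colon\qc(X,\alpha)\to\qc(Y,\beta)$ gives rise to an $R$-isomorphism $f\colon X\to Y$ with $f^*\beta\simeq\alpha$.
\end{thm*}

Without quasi-separatedness the category does not even determine the dimension of a smooth complex algebraic space (Remark \ref{nonqs}).

The method of \cite{CG} is to recognise categorically the structure sheaves of graphs of morphisms $\Spec A\to X$.
Separatedness makes these graphs closed immersions, whereas in general they need not be immersions at all.
This is a real obstacle.
In Remark \ref{exotic} we construct an autoequivalence of $\qc(X)$, for a quasi-compact and quasi-separated $X$, which turns the pullback along a morphism $\Spec A\to X$ into a functor which is not a pullback, not even up to a line bundle.
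So in general there is no isomorphism which induces $F$, and $f$ has to be found by other means.

We obtain $f$ by solving an eigenvalue problem.
Ignoring gerbes for the moment, take a morphism $x\colon\Spec A\to X$ and an \'etale morphism $v\colon\Spec B\to Y$.
Then $B$ acts on the $A$-module $v^*Fx_*A$.
An eigenvector which is non-zero at every point gives a homomorphism $B\to A$, hence a point of $Y(A)$, and this will be $f(x)$.
On the pieces of a finite stratification of $\Spec A$ the graphs become closed, and there the argument of \cite{CG} supplies eigenvectors.
The new ingredient, Theorem \ref{hensel}, extends them across the strata, although the functor $v^*Fx_*$ is only left exact.
Finally, the composite of the morphisms attached to $F$ and $F^{-1}$ is shown to act unipotently on local rings, so $f$ is invertible.

For two large classes of spaces the same method describes all the equivalences.
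Recall that an algebraic space is \emph{locally separated} if its diagonal is an immersion, as happens for every scheme.

\begin{thm*}[Theorem \ref{auto}]
Suppose in addition that $X$ is locally noetherian or locally separated.
Then $F$ is the pushforward along an essentially unique isomorphism of gerbes.
In particular $\Aut_R(\qc(X))\simeq\Aut_R(X)\ltimes\Pic(X)$.
\end{thm*}

In \cite[\S4]{CG} this is proved by derived methods for quasi-compact separated spaces flat over $R$.
For untwisted sheaves on quasi-separated schemes it is in \cite{brandenburg}; see also \cite{zhu}.

\subsubsection*{Structure of the Paper}
Section \ref{sec:functors} is commutative algebra and contains the version of Hensel's lemma we need.
Section \ref{sec:points} adapts the correspondence between points and graphs of \cite{CG} so that it applies stratum by stratum.
The two theorems above are proved in Sections \ref{sec:reconstruction} and \ref{sec:auto}.
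The last section contains the examples.

\subsubsection*{Conventions}
Rings are commutative, and algebraic spaces are as in \cite{stacks}.
Unadorned products are over $\Z$, and $X_A=X\times\Spec A$.
For a $\Gm$-gerbe $\alpha\colon\cX\to X$ we write $\qc(X,\alpha)$ for the category of quasi-coherent sheaves of weight one on $\cX$, and we denote pullbacks of $\alpha$ by the same letter.
A functor is \emph{finitary} if it commutes with filtered colimits.
When $A$ is local, $\m$ is its maximal ideal and $k$ its residue field.

\section{Left Exact Functors}\label{sec:functors}
\subsection{Strata}
A \emph{stratification} of a ring $A$ is a sequence $g_1,\dots,g_r$ generating the unit ideal.
Given one, we call an $A$-algebra a \emph{stratum algebra} if, for some $i$, the elements $g_1,\dots,g_{i-1}$ are nilpotent in it and $g_i$ is invertible.
A \emph{stratum module} is a module over a stratum algebra, regarded as an $A$-module.
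Fields, and more generally zero-dimensional local $A$-algebras, are stratum algebras.
The spectra of the stratum algebras $(A/(g_1,\dots,g_{i-1}))[1/g_i]$ partition $\Spec A$ into constructible sets.

\begin{lem}\label{devissage}
Let $G,G'$ be left exact finitary functors from $A$-modules to abelian groups.
\begin{enumerate}
\item If $G$ vanishes on stratum modules, then $G=0$.
\item If $G$ is exact, a morphism $G\to G'$ which is invertible on stratum modules is invertible.
\item If an ideal $J\subset A$ maps to zero in every stratum algebra, then $J^r=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal M_i$ be the class of modules on which $g_1,\dots,g_{i-1}$ act locally nilpotently.
Thus $\mathcal M_1$ contains all modules and $\mathcal M_{r+1}$ only the zero module.
For $N\in\mathcal M_i$, the kernel of $N\to N[1/g_i]$ lies in $\mathcal M_{i+1}$, while $N[1/g_i]$ is a directed union of stratum modules.
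Descending induction gives (1).
It also shows that $J^{r+1-i}$ kills $\mathcal M_i$, which gives (3).
In (2) the kernel is left exact and finitary, hence zero.
By the snake lemma the cokernel is then left exact as well, hence zero.
\end{proof}

\subsection{Eigenvectors}
Let $T$ be a left exact finitary functor from $A$-modules to abelian groups, equipped with commuting endomorphisms $t=(t_1,\dots,t_m)$.
If $N$ is a module over an $A$-algebra $A'$, then $T(N)$ is a module over the polynomial ring $A'[t]$.

\begin{defn}\label{admissible}
We call $T$ \emph{admissible} if $A$ has a stratification such that the following hold.
\begin{enumerate}
\item For every stratum algebra $A'$, the module $T(A')$ is invertible over a quotient $C$ of $A'[t]$ which is finite \'etale over $A'$. Moreover $T(A')\otimes_{A'}N\to T(N)$ is bijective for all $A'$-modules $N$.
\item $T$ preserves every exact sequence $0\to N'\to N\to N''\to0$ of $A$-modules in which $N'$ is a stratum module.
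\end{enumerate}
\end{defn}

For the rest of the section we fix an admissible $T$ and such a stratification $g_1,\dots,g_r$.
The restriction of $T$ to modules over any $A$-algebra is admissible for the same sequence.

For $e\in T(A)$ and $n\in N$, let $e\otimes n\in T(N)$ be the image of $e$ under the map induced by $n\colon A\to N$.
We keep the letter $e$ for its image $e\otimes1$ over an $A$-algebra.
The set of primes $\p$ such that $e=0$ in $T(\kappa(\p))$ is closed.
Indeed it is constructible by Definition \ref{admissible}(1), and stable under specialisation because $T(A/\p)\subset T(\kappa(\p))$.
We call $e$ \emph{unimodular} if this set is empty; for $A$ local, this means that $e\neq0$ in $T(k)$.

An \emph{eigenpair} $(\lambda,e)$ consists of $\lambda\in A^m$ and a unimodular $e\in T(A)$ with $t_je=\lambda_je$ for all $j$.
It induces an eigenpair over every $A$-algebra.
We write $(t-\lambda)$ for the ideal generated by the $t_j-\lambda_j$.

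\begin{lem}\label{rigid}
Let $(\lambda,e)$ be an eigenpair.
\begin{enumerate}
\item Over a stratum algebra $A'$ we have $C=A'\times C''$ with $(t-\lambda)C=C''$. For an $A'$-module $N$, the corresponding decomposition is $T(N)=(e\otimes N)\oplus T''(N)$, where $T''(N)$ is a $C''$-module.
\item For every $A$-module $N$, the map $n\mapsto e\otimes n$ is an isomorphism from $N$ onto the submodule $T_\lambda(N)\subset T(N)$ of elements killed by a power of $(t-\lambda)$.
\item If $A$ is local and $(\lambda',e')$ is an eigenpair with $\lambda'\equiv\lambda$ modulo $\m$, then $\lambda'=\lambda$ and $e'\in A^\times e$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ring $C/(t-\lambda)$ is a quotient of $A'$ and acts on $A'e$.
As $e$ is a unimodular element of a finite projective $A'$-module, this quotient is $A'$ itself.
Since $C$ is \'etale, the quotient splits off as a factor.
The corresponding summand of $T(A')$ is an invertible $A'$-module containing $e$, so $e$ is a basis of it.

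(2) The functor $T_\lambda$ is left exact and finitary. Apply (1) and Lemma \ref{devissage}(2).

(3) Let $J\subset\m$ be generated by the $\lambda_j-\lambda'_j$.
Over $A/J^2$ the element $e'$ lies in $T_\lambda$, so it is a unit multiple of $e$.
Hence $Je=0$ in $T(A/J^2)$, that is, $J=J^2$.
By Nakayama's lemma $J=0$, and we conclude by (2).
\end{proof}

In general we have no projection of $T$ onto $T_\lambda$.
The next lemma is a substitute for one.

\begin{lem}\label{annihilator}
Let $A$ be local and let $(\lambda,e)$ be an eigenpair.
Let $s\in T(A)$ be an element whose image in $T(k)$ is a non-zero multiple of $e$.
If $q\in A[t]$ kills $s$, then $q(\lambda)^r=0$.
\end{lem}
\begin{proof}
Over a stratum algebra write $s=ce+s''$ as in Lemma \ref{rigid}(1).
The coefficient $c$ is compatible with base change, so the set $\Sigma$ of primes $\p$ with $c=0$ in $\kappa(\p)$ is constructible.
It does not contain $\m$.

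Suppose that $V(\fa)\cap\Sigma=\emptyset$ and that a polynomial $q$ kills $s$ in $T(A/\fa)$.
In every stratum algebra over $A/\fa$ the element $c$ is a unit and $q(\lambda)c=0$.
By Lemma \ref{devissage}(3) we get $q(\lambda)^r\in\fa$.
It therefore suffices to show that $\Sigma$ is empty.

A constructible set contains the union of any non-empty chain of its primes.
So if $\Sigma$ is non-empty, it has a maximal element $\p$.
Clearing denominators in the idempotent $(1,0)\in\kappa(\p)\times C''$ gives $q\in A[t]$ with $q(\lambda)\notin\p$ which kills $s$ in $T(\kappa(\p))$, and hence in $T(A/\p)$.
The ideal $\fa=\p+q(\lambda)^r\m$ strictly contains $\p$, so $q(\lambda)^r\in\fa$ by the previous paragraph.
This forces $q(\lambda)^r\in\p$, a contradiction.
\end{proof}

\subsection{Hensel's Lemma}
\begin{thm}\label{hensel}
Let $A$ be a henselian local ring and let $T$ be admissible.
Let $(\bar\lambda,\bar e)$ be an eigenpair over $k$, and assume that $\bar e$ is the image of some $s\in T(A)$.
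Then there is an eigenpair over $A$ lifting $(\bar\lambda,\bar e)$.
\end{thm}
\begin{proof}
Given a local homomorphism $A\to A_1$, call $A_1$ \emph{solvable} if it carries an eigenpair whose eigenvalue reduces to $\bar\lambda$.
By Lemma \ref{rigid}(3) the eigenvalue is then unique and the eigenvector is unique up to a unit.
It suffices to show that $A$ is solvable.

We use two formal properties.
First, if a filtered colimit along local homomorphisms is solvable, then so is one of its terms, because $T$ is finitary.
Secondly, if $A_1\to A_3\leftarrow A_2$ are local homomorphisms, the first surjective, and $A_1,A_2$ are solvable, then so is $A_1\times_{A_3}A_2$.
Indeed the two eigenpairs agree over $A_3$ after rescaling by a unit of $A_1$, and $T$ preserves fibre products.

Suppose that $A$ is not solvable.
By the first property and Zorn's lemma we may pass to a quotient and assume that $A/I$ is solvable for every ideal $0\neq I\subset\m$.
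Note that $A$ is not a field.
The second property gives:
\begin{itemize}
\item[$(*)$] if $A\subset A_1$ is a local extension, and some ideal $0\neq I\subset\m$ of $A$ is also an ideal of $A_1$, then $A_1$ is not solvable.
\end{itemize}
This is because $A=A_1\times_{A_1/I}A/I$.

\step{The ring $A$ is reduced.}
If not, choose $n\neq0$ with $n^2=0$ which is killed by $g_1,\dots,g_{i-1}$, with $i$ as large as possible.
Then $i\leq r$, and $g_i$ acts injectively on $I=An$.
Hence $I$ embeds in $M=I[1/g_i]$, which is a stratum module over $A/I$.
Pushing out $A$ along $I\to M$ gives a square-zero extension $A_1\supset A$ of $A/I$ by $M$, in which $I$ is still an ideal.
We contradict $(*)$ by showing that $A_1$ is solvable.

Let $(\lambda,e)$ be the eigenpair over $A/I$.
Lift $\lambda$ to $A^m$ and, using Definition \ref{admissible}(2), lift $e$ to $\tilde e\in T(A_1)$.
By Lemma \ref{rigid}(1) we can write
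\[(t_j-\lambda_j)\tilde e=e\otimes\mu_j+w_j,\qquad \mu_j\in M,\quad w_j\in T''(M).\]
Since the $t_j$ commute, $(t_l-\lambda_l)w_j=(t_j-\lambda_j)w_l$.
Choose $c_l\in C''$ with $\sum c_l(t_l-\lambda_l)=1$ in $C''$, and put $w=\sum c_lw_l$.
Then $(t_j-\lambda_j)w=w_j$.
After replacing $\tilde e$ by $\tilde e-w$ we have $(t_j-\lambda_j)\tilde e=e\otimes\mu_j=\mu_j\tilde e$.
So $(\lambda+\mu,\tilde e)$ is an eigenpair over $A_1$.

\step{We may assume that $A$ is a normal domain.}
If $ab=0$ with $a,b\neq0$, then $(a)\cap(b)=0$ as $A$ is reduced.
Then $A=A/a\times_{A/(a,b)}A/b$ would be solvable, so $A$ is a domain.
Let $K$ be its fraction field.
A finite extension $A\subset A_1\subset K$ is local, as $A$ is henselian, and has non-zero conductor.
By $(*)$ it is not solvable.
Therefore the normalisation of $A$, which is henselian local, is not solvable.
Its proper non-zero quotients are solvable, since each of its non-zero ideals meets $A$ non-trivially.
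We replace $A$ by its normalisation.

\step{The eigenvalue.}
For $0\neq h\in\m$ let $(\lambda^{(h)},e^{(h)})$ be an eigenpair over $A/h$ lifting $\bar\lambda$.
The $\lambda^{(h)}$ are compatible under reduction.
We claim that
\begin{equation}\label{kills}
q\in A[t],\ qs=0\quad\Longrightarrow\quad q(\lambda^{(h)})=0\text{ for all }h.
\end{equation}
Indeed, if $\mu\in A^m$ lifts $\lambda^{(h^r)}$, then $q(\mu)^r\in h^rA$ by Lemma \ref{annihilator}, and so $q(\mu)\in hA$ by normality.

Let $C$ be the finite \'etale $K$-algebra acting on $T(K)\supset T(A)$, and fix $j$.
There is a polynomial $p\in A[t_j]$, separable over $K$, which vanishes in $C$.
Choose $0\neq\delta\in A\cap(p,p')$.
Given $h$, let $a\in A$ lift $\lambda_j^{(\delta^2h)}$.
By \eqref{kills} we have $p(a)\in\delta^2hA$.
It follows that $p'(a)$ divides $\delta$, and so $p(a)=p'(a)^2b$ with $b\in hA$.
Now
\[p(a+p'(a)z)=p'(a)^2\,(b+z+z^2\rho(z))\]
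for some $\rho\in A[z]$.
As $A$ is henselian, the last factor has a root $z\in\m$, necessarily in $bA$.
Thus $p$ has a root in $A$ which reduces to $\lambda_j^{(h)}$.
As $h$ varies, the sets of such roots form a filtered family of non-empty finite sets, so they have a common element.
Doing this for each $j$, we obtain $\lambda\in A^m$ which reduces to every $\lambda^{(h)}$.

\step{The eigenvector.}
Since $\bigcap_h hA=0$, \eqref{kills} shows that $\lambda$ is a $K$-point of $\Spec C$.
Let $q\in A[t]$ represent a non-zero scalar multiple of the idempotent of this point.
Then $d=q(\lambda)\neq0$, and $qs$ is killed by $(t-\lambda)$.
Choose $0\neq\pi\in\m$ and put $h=d^r\pi$.
By Lemma \ref{rigid}(2) there is $c\in A$ such that $qs=ce^{(h)}$ in $T(A/h)$.

We claim that $c$ divides $d^r$.
This is clear if $c$ is a unit.
Otherwise Lemma \ref{annihilator}, applied over $A/(c,h)$, gives $d^r\in(c,d^r\pi)$, and the claim follows.
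So $c\neq0$ and $h=ch'$ with $h'\in\m$.
Now $qs$ vanishes in $T(A/c)$.
By left exactness $qs=ce$ for some $e\in T(A)$, and $e$ is again killed by $(t-\lambda)$.
Multiplication by $c$ induces an injection $T(A/h')\to T(A/h)$, under which $e$ and $e^{(h)}$ have the same image.
Hence $e=e^{(h)}$ in $T(A/h')$, and $e$ is unimodular.
Thus $A$ is solvable after all.
\end{proof}

\section{Points and Strata}\label{sec:points}
Until the end of Section \ref{sec:auto} we fix quasi-separated algebraic spaces $X$ and $Y$, $\Gm$-gerbes $\alpha\colon\cX\to X$ and $\beta\colon\cY\to Y$, and an equivalence $F\colon\qc(X,\alpha)\to\qc(Y,\beta)$.

\subsection{Charts}
An object $x\in\cX(A)$ is a morphism $\Spec A\to X$ together with a neutralisation of the gerbe along it.
It gives a pullback $x^*$ from $\qc(X,\alpha)$ to $A$-modules, with a right adjoint $x_*$.
A \emph{chart} is an object $u\colon U=\Spec D\to\cX$ such that $U\to X$ is \'etale.
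The scheme $W=U\times_X\Spec A$ is quasi-compact, separated and \'etale over $A$, and $W\to U_A$ is a monomorphism.
On $W$ the two neutralisations differ by a line bundle $L$, and flat base change gives
\begin{equation}\label{push}
u^*x_*N=\Gamma(W,L\otimes_AN).
\end{equation}
In particular $x_*$ is left exact and finitary.
If $W=\Spec C$ is finite over $A$, then $D\otimes A\to C$ is surjective, and
\begin{equation}\label{pushfinite}
u^*x_*N=L\otimes_AN,\qquad u_*u^*x_*N=x_*(C\otimes_AN).
\end{equation}
Here $D$ acts through $C$, and the unit of the adjunction is induced by $n\mapsto1\otimes n$.

For $\iota\colon D\to A$ we write $u\iota\in\cX(A)$ for the induced object.
If $x=u\iota$, then $\iota$ defines an open and closed section of $W$ along which $L$ is trivialised.
We denote by $e_0\in u^*x_*A$ the element equal to $1$ on this section and $0$ elsewhere.

Let $\deg_u\colon|X|\to\mathbb N$ count the points in the geometric fibres of $U\to X$.
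It is bounded.
For $n\geq1$ the set $\{\deg_u\geq n\}$ is open and quasi-compact, being the image of the open and closed locus of distinct $n$-tuples in $U\times_X\dots\times_XU$.
Recall that a quasi-compact separated \'etale morphism of locally constant degree is finite \cite[18.2.8]{EGA}.

The complement of the diagonal in $U\times_XU$ is quasi-compact, and the functions $d\otimes1-1\otimes d$, for $d\in D$, have no common zero on it.
So there are finitely many $t_1,\dots,t_m\in D$ which distinguish the points of each geometric fibre of $U\to X$.
We call them \emph{separating functions}.
When $W=\Spec C$ is finite over $A$ the map $A[t]\to C$ is surjective, as one checks on geometric fibres.

\subsection{Fields}
As in \cite[\S1]{CG}, the category $\qc(X_A,\alpha)$ consists of the objects of $\qc(X,\alpha)$ endowed with an action of $A$.
Hence $F$ induces $A$-linear equivalences $\qc(X_A,\alpha)\to\qc(Y_A,\beta)$ compatible with extension of scalars.
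In $\qc(X_A,\alpha)$, the object $x_*A$ is the pushforward of the structure sheaf along the graph of $x$.

We also use the following fact (compare \cite[\S3]{CG}): \emph{a twisted sheaf $M$ which is not a directed union of proper subobjects is of finite type.}
Indeed, take a chart $u$ and write $u^*M$ as the union of its finitely generated submodules $N_i$.
Then $M$ is the directed union of the preimages of the $u_*N_i$ under $M\to u_*u^*M$.
One of them is all of $M$, and by adjunction $u^*M=N_i$.

\begin{lem}\label{field}
Let $k$ be a field and $x\in\cX(k)$.
There is $y\in\cY(k)$, unique up to isomorphism, such that $Fx_*\simeq y_*$.
\end{lem}
\begin{proof}
For each chart $W$ is finite over $k$, so the graph of $x$ is a closed immersion.
Hence $x_*k$ is simple in $\qc(X_k,\alpha)$ with endomorphism ring $k$, and the same holds for $Q=Fx_*k$.
In particular $Q$ is of finite type.
Let $Z\subset Y_k$ be its schematic support.
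For a quasi-coherent ideal $I\subset\cO_Z$ either $IQ=0$ or $IQ=Q$, so either $I=0$ or $I=\cO_Z$.
As $Z$ has a dense open subscheme \cite[Tag 06NH]{stacks}, it is the spectrum of a field.
This field embeds in $\End(Q)=k$, so $Z=\Spec k$.
A twisted sheaf of rank $n$ on $\Spec k$ has an endomorphism algebra of dimension $n^2$, so $Q$ has rank one.
It therefore neutralises $\beta$ over $Z$, and $Q=y_*k$ for an essentially unique $y$.
Both $Fx_*$ and $y_*$ are given by $Q\otimes_k-$.
\end{proof}

We call $y$ the \emph{partner} of $x$.
Partners are compatible with field extensions, so we obtain a bijection $|F|\colon|X|\to|Y|$.
By adjunction $y^*F\simeq x^*$, that is, $F$ preserves fibres.

\begin{lem}\label{homeo}
The map $|F|$ is a homeomorphism.
If $X_0\subset X$ is a quasi-compact open with image $Y_0$, then $F$ descends to an equivalence $\qc(X_0,\alpha)\to\qc(Y_0,\beta)$.
\end{lem}
\begin{proof}
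We use the main theorem of \cite{rydh}: on a quasi-compact and quasi-separated algebraic stack, every quasi-coherent sheaf is the union of its quasi-coherent subsheaves of finite type.
This applies to the gerbe over any quasi-compact open $j\colon X_0\to X$.
Moreover, every subobject $M_0\subset j^*M$ extends to a subobject of $M$, namely the preimage of $j_*M_0$.

Choose a chart $u\colon\Spec D\to\cX$ with image $X_0$, and a subobject $M\subset u_*D$ of finite type on $X_0$ such that $e_0\in u^*M$.
Then $De_0$ is a direct summand of $u^*M$, so $M$ has non-zero fibres on $X_0$.
Let $I$ be the ideal of a closed subspace $Z\subset Y$.
The quotient $F^{-1}(FM/I\cdot FM)$ of $M$ is of finite type on $X_0$, and there its fibres are non-zero exactly on $|F|^{-1}(Z)$.
So $|F|^{-1}(Z)\cap X_0$ is closed in $X_0$.
Thus $|F|$ is continuous, and by symmetry it is a homeomorphism.

For arbitrary $M$, Nakayama's lemma shows that $j^*M=0$ if and only if all subobjects of $M$ have zero fibres on $X_0$.
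So $F$ matches the kernels of the restrictions to $X_0$ and $Y_0$.
These restrictions are Serre quotient functors, being exact with fully faithful right adjoints.
\end{proof}

We shall study functors between module categories composed of $F$, $F^{-1}$, pushforwards $x_*$ and pullbacks to charts.
By Lemma \ref{homeo}, such a functor is unchanged if we replace $X$ and $Y$ by corresponding quasi-compact opens containing the images of the morphisms involved.
In computing it we may therefore assume that $X$ and $Y$ are quasi-compact, and we do so without further comment.

\subsection{Closed Graphs}
\begin{prop}\label{strata}
Assume that $X$ and $Y$ are quasi-compact.
Let $x\in\cX(A)$ and let $u\colon U\to\cX$ and $v\colon V\to\cY$ be charts.
There is a stratification of $A$ such that, for each stratum algebra $A'$, with induced object $x'\in\cX(A')$:
\begin{enumerate}
\item the graph of $x'$ is a closed immersion;
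\item $Fx'_*\simeq y'_*$ for some $y'\in\cY(A')$;
\item $U\times_X\Spec A'$ and $V\times_Y\Spec A'$ are finite over $A'$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose surjective charts $u_0\colon U_0\to\cX$ and $v_0\colon V_0\to\cY$.
Using $|F|$, pull back the degrees of $u,u_0,v,v_0$ to $\Spec A$, and let $d$ be their sum.
The sets $\{d\geq n\}$ are quasi-compact and open.
For $n$ decreasing to $0$, list finitely many functions whose principal opens have union $\{d\geq n\}$.
This is our stratification.
On a stratum algebra $A'$ the function $d$ is constant.
The four degrees are lower semicontinuous, so they are locally constant on $\Spec A'$.

In particular $U_0\times_X\Spec A'$ is finite over $A'$, which proves (1).
So the subobjects of $x'_*A'$ in $\qc(X_{A'},\alpha)$ correspond to the ideals of $A'$, and its endomorphism ring is $A'$.
Therefore $Q=Fx'_*A'$ is of finite type, with $\End(Q)=A'$.
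Let $Z\subset Y_{A'}$ be its schematic support.

For a field $k$ over $A'$, Lemma \ref{field} describes $Q\otimes_{A'}k$.
It shows that the fibres of $Q$ have dimension at most one, so $Q$ is a twisted line bundle on $Z$.
It also shows that $|Z|\to|Y|$ is the composite $|Z|\to|\Spec A'|\to|X|\to|Y|$.
Hence $V_0\times_YZ\to Z$ has locally constant degree and is a finite \'etale cover.
Its source is closed in $(V_0)_{A'}$, hence affine, and so $Z$ is affine \cite[Tag 03BM]{stacks}.
Now $\Gamma(Z,\cO_Z)=\End(Q)=A'$, so $Z=\Spec A'$.
Thus $Q=y'_*A'$ for some $y'$ with closed graph, and both functors in (2) are $Q\otimes_{A'}-$.
Finally, (3) holds because the degrees of $u$ and $v$ are locally constant on $\Spec A'$.
\end{proof}

\begin{prop}\label{isadmissible}
Let $x\in\cX(A)$ and let $v\colon\Spec B\to\cY$ be a chart with separating functions $t$.
Then $T=v^*Fx_*$ is admissible.
If $A$ is henselian local, then $T(A)\to T(k)$ is surjective.
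\end{prop}
\begin{proof}
Use the stratification of Proposition \ref{strata}.
Condition (1) of Definition \ref{admissible} follows from \eqref{pushfinite} applied to $y'$.
As $v^*F$ is exact, the other two assertions may be checked for the functors $u^*x_*$ in place of $T$, and we use \eqref{push}.

If $N'$ is a module over a stratum algebra $A'$, then $W\otimes_AA'$ is affine by Proposition \ref{strata}(1).
So $H^1(W,L\otimes_AN')=0$, which gives condition (2).
If $A$ is henselian, then $W$ is the disjoint union of a finite $A$-scheme and a scheme with empty closed fibre \cite[18.5.11]{EGA}.
Hence $\Gamma(W,L)\to\Gamma(W,L\otimes_Ak)$ is surjective.
\end{proof}

\section{Reconstruction}\label{sec:reconstruction}
\begin{thm}\label{main}
The equivalence $F$ gives rise to an isomorphism $f\colon X\to Y$ and an isomorphism of $\Gm$-gerbes $f^*\beta\simeq\alpha$.
If $X$ and $Y$ are spaces over a ring $R$ and $F$ is $R$-linear, then $f$ is a morphism over $R$.
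\end{thm}
The proof occupies this section.
We construct $f$, show that it is invertible, and then compare the gerbes.

\subsection{Characters}
Let $x\in\cX(A)$, let $v\colon V=\Spec B\to\cY$ be a chart, and put $T=v^*Fx_*$.
A ring homomorphism $\chi\colon B\to A$ is a \emph{character} of $(x,v)$ if there is a unimodular $e\in T(A)$ with $be=\chi(b)e$ for all $b\in B$.
Every eigenpair $(\lambda,e)$ comes from a unique character, since $B$ preserves the free module $T_\lambda(A)=Ae$.

\begin{rmk}\label{sections}
Suppose that $Fx_*\simeq y_*$ and that $W=V\times_Y\Spec A=\Spec C$ is finite over $A$.
By \eqref{pushfinite} a character $\chi$ factors through $C$, so it is a section of $W$.
Its eigenvector trivialises $L$ along this section, so $v\chi\simeq y$ in $\cY(A)$.
Conversely, if $A$ is a field then every section of $W$ is a character.
\end{rmk}

We shall also use that two morphisms from an affine scheme to a quasi-separated space are equal if they agree on all strict henselisations.
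Indeed their equaliser is then a quasi-compact, flat and surjective monomorphism, hence an isomorphism.

\begin{prop}\label{morphism}
There is a unique morphism $f\colon X\to Y$ with the following property: a homomorphism $\chi\colon B\to A$ is, \'etale locally on $\Spec A$, a character of $(x,v)$ if and only if $v\chi=fx$ in $Y(A)$.
\end{prop}
\begin{proof}
We proceed in three steps.

\step{Existence of characters.}
Suppose that $A$ is strictly henselian, and let $y$ be the partner of the closed point of $x$.
By Remark \ref{sections}, any lift of $y$ to $V(k)$ is a character over $k$.
By Proposition \ref{isadmissible}, Theorem \ref{hensel} and Lemma \ref{rigid}(3), it is the reduction of a unique character over $A$.

For general $A$, an eigenpair over a strict henselisation spreads out to an \'etale neighbourhood.
This is because $T$ is finitary and unimodularity is an open condition.
Thus, for suitable charts, characters exist \'etale locally on $\Spec A$.

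\step{Change of chart.}
Let $v'$ be the restriction of $v$ along an \'etale homomorphism $B\to B'$, so that $v'^*Fx_*=B'\otimes_BT$.
Let $\chi$ be a character of $(x,v)$ with eigenvector $e$, and let $\chi'\colon B'\to A$ extend $\chi$.
Let $\epsilon\in B'\otimes_BA$ be the idempotent of the section $\chi'$.
Then $B'$ acts through $\chi'$ on
\begin{equation}\label{restrict}
\epsilon e\in(B'\otimes_BA)e\subset B'\otimes_BT(A).
\end{equation}
This element is unimodular, because $B'$ is flat over $B$ and $\epsilon$ is non-zero over each residue field of $A$.
So $\chi'$ is a character of $(x,v')$.

\step{Gluing.}
Let $\chi_i$ be characters of $(x,v_i)$, for $i=1,2$.
We claim that $v_1\chi_1=v_2\chi_2$ in $Y(A)$.
We may assume that $A$ is strictly henselian.
By Remark \ref{sections}, the reductions of the $\chi_i$ define a $k$-point of $V_1\times_YV_2$.
Choose an affine open neighbourhood $V_3$ of this point over which $v_1$ and $v_2$ are isomorphic, and let $v_3$ be the resulting chart.
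As $A$ is henselian, each $\chi_i$ lifts to $V_3(A)$ through the given $k$-point.
By the previous step both lifts are characters of $(x,v_3)$.
They have the same reduction, so they are equal, and the claim follows.

A point of $X(A)$ lifts to $\cX$ \'etale locally, and any two lifts are locally isomorphic.
The locally defined points $v\chi$ therefore glue to a point of $Y(A)$.
This is functorial in $A$ and defines $f$.
Conversely, suppose that $v\chi=fx$.
Near any geometric point of $\Spec A$, the first step gives a character which agrees with $\chi$ at that point.
Both lift $fx$ along the \'etale morphism $V\to Y$, so they agree on a neighbourhood.
\end{proof}

If $F$ is $R$-linear, the actions of $R$ on $T(A)$ through $A$ and through $B$ coincide.
Characters are then $R$-linear, and $f$ is a morphism over $R$.

\subsection{Invertibility}
Let $f'\colon Y\to X$ be the morphism attached to $F^{-1}$.
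By symmetry, the next proposition shows that $f$ is an isomorphism.

\begin{prop}\label{invertible}
The morphism $\theta=f'f\colon X\to X$ is an isomorphism.
\end{prop}
\begin{proof}
Let $u\colon U=\Spec D\to\cX$ be a chart, let $\iota\colon D\to A$ be a strict henselisation, and put $x=u\iota$.
Choose a chart $v\colon V=\Spec B\to\cY$ and a character $\chi$ of $(x,v)$, with eigenvector $e$.
Put $y=v\chi$.
The closed points of $x$ and $y$ are partners.
So the first step of the previous proof, applied to $F^{-1}$, gives a character $\iota'\colon D\to A$ of $(y,u)$ with $\iota'\equiv\iota$ modulo $\m$.
Let $e'\in u^*F^{-1}y_*A$ be its eigenvector.
By construction $\theta x=u\iota'$ in $X(A)$.

Let $\phi\colon A\to A$ be the unique local homomorphism which induces the identity on $k$ and satisfies $\phi\iota=\iota'$.
By the universal property of the strict henselisation, if $\iota'\equiv\iota$ modulo some ideal, then $\phi\equiv\id$ modulo that ideal.
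We will show that the additive map $\delta=\phi-\id$ is nilpotent.
Fix a stratification $g_1,\dots,g_r$ as in Proposition \ref{strata}.

\step{The maps $\iota$ and $\iota'$ agree in every stratum algebra.}
Over a stratum algebra $A'$ we have $Fx_*\simeq y_*$, by Remark \ref{sections}.
The same remark, applied to $F^{-1}$, shows that $\iota'$ is a section of the finite \'etale $A'$-scheme $U\times_X\Spec A'$, as is $\iota$.
Take separating functions $t_j\in D$ and let $J\subset\m$ be generated by the $\iota'(t_j)-\iota(t_j)$.
The ideal $JA'$ defines the equaliser of the two sections, so it is generated by an idempotent.

Therefore $J$ vanishes in every stratum algebra over $A/J^{r+1}$.
Lemma \ref{devissage}(3) gives $J^r=J^{r+1}$, so $J^r=0$ by Nakayama's lemma.
Hence $JA'=0$ for every $A'$, as claimed.
Taking for $A'$ the residue fields, we see that $\delta$ takes values in the nilradical of $A$.

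\step{A uniform bound.}
We claim that if $A'=(A/\fa)[1/g]$ is a stratum algebra, then
\begin{equation}\label{bound}
g^n\delta(A)\subset\fa\quad\text{for some }n.
\end{equation}
The point is that one $n$ works for all elements of $A$.
Consider the left exact finitary functor
\[G=u^*F^{-1}v_*v^*Fx_*,\]
which takes values in $D\otimes B\otimes A$-modules.
We single out two elements of $G(A)$.

The unit $\id\to v_*v^*$ gives a morphism $u^*x_*\to G$.
Let $\eta\in G(A)$ be the image of $e_0$.
The ring $D$ acts on $\eta$ through $\iota$.

Next, regard an $A$-module $N$ as a $B$-module through $\chi$.
By Lemma \ref{rigid}(2), $e$ defines an injection of $B$-modules $N\to v^*Fx_*N$.
Applying $u^*F^{-1}v_*$ gives an injection $u^*F^{-1}y_*N\to G(N)$.
Let $\xi\in G(A)$ be the image of $e'$.
The ring $D$ acts on $\xi$ through $\iota'$.
By Lemma \ref{rigid}(2) for $e'$, the map $N\to G(N)$ defined by $\xi$ is injective for every $N$.

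Write $V\times_Y\Spec A'=\Spec C$.
Since $Fx_*\simeq y_*$ over $A'$, formula \eqref{pushfinite} gives
\[G(A')=(u^*x_*A')\otimes_{A'}C,\qquad\eta=e_0\otimes1,\]
with $D$ acting on the first factor and $B$ on the second.
The elements on which $D$ acts through $\iota$ form the submodule $e_0\otimes C=(B\otimes A')\eta$.
By the previous step $\xi$ is one of them.
As $G$ is finitary, $g^n\xi\in(B\otimes A)\eta$ in $G(A/\fa)$ for some $n$.
For $d\in D$, the operator $d-\iota(d)$ kills $(B\otimes A)\eta$.
Hence $g^n(\iota'(d)-\iota(d))\xi=0$ in $G(A/\fa)$, which means that $g^n(\iota'(d)-\iota(d))\in\fa$.
Thus $\iota'\equiv\iota$ modulo $(\fa:g^n)$, and \eqref{bound} follows.

\step{The map $\phi$ is unipotent.}
In the situation of \eqref{bound}, choose $l$ with $\delta(g)^l=0$ and put $N=n+l$.
Expanding $\phi(g^Na)=(g+\delta(g))^N(a+\delta(a))$ shows that $\delta(g^NA)\subset\fa$.
Starting from $\fa_0=0$, we can therefore choose ideals $\fa_i=\fa_{i-1}+g_i^{N_i}A$ inductively so that $\delta(\fa_i)\subset\fa_{i-1}$.
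As $\fa_r=A$, we get $\delta^r=0$.
In particular $\phi$ is bijective.

\step{Conclusion.}
On each strict henselisation we have $\iota'\equiv\iota$ modulo the nilradical.
So the restriction of $\theta$ to $X_{\mathrm{red}}$ is the inclusion.
By topological invariance of the \'etale site \cite[Tag 05ZH]{stacks}, there is a canonical identification $\theta^{-1}U\simeq U$ for every affine $U$ \'etale over $X$.
The base changes of $\theta$ are then endomorphisms of these affine schemes.
Together they define an endomorphism of the \'etale sheaf $\cO_X$, whose stalks are the maps $\phi$.
It is therefore an automorphism, and so $\theta$ is an isomorphism.
\end{proof}

\subsection{Gerbes}\label{sub:gerbes}
From now on we identify $X$ with $Y$ by means of $f$.
Let $U=\Spec A$ be \'etale over $X$, and let $u\in\cX(U)$ and $v\in\cY(U)$.
Put $T=v^*Fu_*$.
The ring $A$ acts on $T(N)$ in two ways, through $v$ and through $N$.
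Let $E(u,v)\subset T(A)$ be the submodule on which the two actions agree.

By Proposition \ref{morphism}, the identity of $A$ is \'etale locally a character of $(u,v)$.
Let $\lambda\in A^m$ be its value on the separating functions.
The functor $T_\lambda$ is additive and finitary, so $T_\lambda(A)\otimes_AA_1=T_\lambda(A_1)$ for every flat $A$-algebra $A_1$.
By Lemma \ref{rigid}(2) and faithfully flat descent, $T_\lambda(A)$ is invertible and equal to $E(u,v)$.
Its local generators are the unimodular eigenvectors.

Let $A\to A'$ be \'etale, and let $u',v'$ be the restrictions of $u,v$.
Extending scalars and multiplying by the diagonal idempotent of $A'\otimes_AA'$, as in \eqref{restrict}, defines a map
\[A'\otimes_AE(u,v)\longrightarrow E(u',v').\]
It preserves unimodular eigenvectors, so it is an isomorphism.
These maps are transitive, since the diagonal idempotent of $A''\otimes_AA''$ is the product of those of $A'\otimes_AA'$ and of $A''\otimes_{A'}A''$, the latter ring being a direct factor of $A''\otimes_AA''$.

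Thus $E$ is a line bundle on $\cX\times_X\cY$.
A unit $c$, viewed as an automorphism of $v$, acts on $E(u,v)$ by $c$.
Viewed as an automorphism of $u$, it acts by $c^{-1}$.
So for each $u$ there is a pair consisting of $v$ and a basis of $E(u,v)$, unique up to unique isomorphism: such pairs exist locally, and they glue.
The assignment $u\mapsto v$ respects the bands and is an isomorphism of $\Gm$-gerbes $\cX\to\cY$.
This proves Theorem \ref{main}.\qed

\section{Autoequivalences}\label{sec:auto}
Suppose that $X$ and $Y$ are spaces over $R$.
Let $\Iso_R(\cX,\cY)$ be the groupoid of $R$-isomorphisms which respect the bands, and let $\Equiv_R$ denote the groupoid of $R$-linear equivalences.

\begin{thm}\label{auto}
Let $X$ and $Y$ be quasi-separated, and assume that $X$ is locally noetherian or locally separated.
Then
\[\Iso_R(\cX,\cY)\longrightarrow\Equiv_R(\qc(X,\alpha),\qc(Y,\beta)),\qquad\varphi\longmapsto\varphi_*\]
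is an equivalence of groupoids.
In particular $\Aut_R(\qc(X))\simeq\Aut_R(X)\ltimes\Pic(X)$.
\end{thm}

We keep these hypotheses and the notation of Subsection \ref{sub:gerbes}.
For the next two lemmas we assume that $E(u,v)$ has a basis $e$.
Let $\fd$ be the kernel of the multiplication $A\otimes A\to A$.
Call an $A$-module $N$ \emph{split} if the map $N\to T(N)/\fd T(N)$ defined by $e$ is bijective.

\begin{lem}\label{enough}
Every $A$-module embeds in a split module.
\end{lem}
\begin{proof}
Stratum modules are split by Lemma \ref{rigid}(1).
Split modules are closed under direct sums and filtered colimits.
If $A$ is noetherian, an injective module is a direct sum of injective hulls of modules $A/\p$.
Such a hull is a directed union of modules over the stratum algebras $A_\p/\p^nA_\p$.
So injective modules are split.

Now let $X$ be locally separated, and write $U\times_XU=U\amalg W'$.
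The schematic image of $W'$ in $U\times U$ misses the diagonal, so some $q\in\fd$ is equal to $1$ on $W'$.
On stratum modules $T\simeq v^*v_*$ by Remark \ref{sections}, and there $q$ acts as the projection onto $T''$.
By Lemma \ref{devissage}(1) the localisation of $T$ at $q(1-q)$ vanishes.
Hence $T=T^0\oplus T^1$, where $q$ is locally nilpotent on $T^0$ and invertible on $T^1$.
By Lemma \ref{devissage}(2), $e$ defines an isomorphism $\id\to T^0$.
So $\fd T=T^1$ and every module is split.
\end{proof}

\begin{lem}\label{natural}
The $A$-module $\Nat(v^*F,u^*)$ is free of rank one, generated by an isomorphism.
\end{lem}
\begin{proof}
By Lemma \ref{homeo} we may assume that $U\to X$ is surjective.
Regard $T(N)$ as an $A$-module through $v$.
By adjunction $\Nat(v^*F,u^*)=\Nat(T,\id)$.
A transformation $\rho\colon T\to\id$ kills $\fd T$ by naturality.
So it is determined by $\rho(e)\in A$ on split modules, and hence on all modules by Lemma \ref{enough}.

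Conversely, for split $N$ the map $T(N)\to T(N)/\fd T(N)\simeq N$ is natural in $N$.
Any module is the kernel of a map of split modules, and $T$ is left exact, so we obtain a map $\rho\colon T(N)\to N$ for every $N$.
It is independent of choices and natural: given $N\to N_1$ and embeddings of $N$ and $N_1$ in split modules, embed the pushout of those two modules under $N$ in a split module.
We have $\rho(e)=1$, so $\rho$ is a basis of $\Nat(T,\id)$.
The corresponding basis of $\Nat(v^*F,u^*)$ is
\[\nu\colon v^*FM\longrightarrow T(u^*M)\stackrel{\rho}{\longrightarrow}u^*M.\]

To see that $\nu$ is invertible, first let $M=u_*N$ with $N$ a module over a stratum algebra $A'$.
Write $U\times_X\Spec A'=\Spec C$.
By Remark \ref{sections} and \eqref{pushfinite}, the first arrow above is
\[L\otimes_{A'}N\longrightarrow L\otimes_{A'}C\otimes_{A'}N,\qquad l\otimes n\longmapsto l\otimes1\otimes n,\]
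for an invertible $C$-module $L$.
The ideal $\fd$ generates the kernel of $C\otimes_{A'}C\to C$.
Therefore $v^*FM\to T(u^*M)/\fd T(u^*M)$ is bijective.
This kernel is generated by an idempotent, so the submodule of $T(u^*M)$ killed by $\fd$ also maps bijectively to the quotient.
By Lemma \ref{rigid}(2) that submodule is $e\otimes u^*M$.
So $u^*M$ is split and $\nu$ is invertible at $M$.

The functor $\ker\nu$ is left exact and finitary.
By Lemma \ref{devissage}(1) it vanishes on $u_*N$ for all $N$.
Every $M$ embeds in $u_*u^*M$, so $\ker\nu=0$.
The cokernel of $\nu$ is then exact, and it vanishes for the same reason.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
By Lemma \ref{natural}, the sheaf of isomorphisms $v^*F\simeq u^*$ on the \'etale site of $U$ is a $\Gm$-torsor.
Hence for each chart $u$ there is a pair $(v,\nu\colon v^*F\simeq u^*)$, unique up to unique isomorphism.
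Setting $\varphi(u)=v$ defines an isomorphism of gerbes over $f$, and the maps $\nu$ assemble to an isomorphism $\varphi^*F\simeq\id$.
Thus $F\simeq\varphi_*$.

Now let $\gamma\colon\varphi^*\simeq\psi^*$ be an isomorphism of functors, where $\varphi,\psi\in\Iso_R(\cX,\cY)$.
The eigenvectors $e_0$ show that the morphism attached to $\varphi_*$ by Proposition \ref{morphism} is the one underlying $\varphi$.
So $\varphi$ and $\psi$ cover the same morphism $X\to Y$.
For each chart $u$ the charts $\varphi u$ and $\psi u$ are then locally isomorphic.
By Lemma \ref{natural}, applied to the identity functor, $u^*\gamma$ comes from a unique isomorphism $\varphi u\simeq\psi u$.
These form the unique isomorphism $\varphi\simeq\psi$ inducing $\gamma$.

The last assertion is the case of the trivial gerbe.
An automorphism of $X\times\mathrm{B}\Gm$ respecting the band is an automorphism of $X$ together with a line bundle.
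\end{proof}

\section{Remarks}
\begin{rmk}\label{nonqs}
Theorem \ref{main} is false for arbitrary algebraic spaces.
Over $\C$, let
\[X=\Gm^2/\langle(2,3)\rangle,\qquad Y=\Gm/\langle2,3\rangle\]
be the quotients by the indicated subgroups, which are isomorphic to $\Z$ and $\Z^2$.
The actions are free, so $X$ and $Y$ are smooth quasi-compact algebraic spaces, of dimensions $2$ and $1$.
Quasi-coherent sheaves on either space are modules over a crossed product.
In both cases this is the non-commutative algebra generated by invertible elements $a,b,c$ with
\[ab=ba,\qquad ca=2ac,\qquad cb=3bc.\]
So $\qc(X)\simeq\qc(Y)$.
This is an instance of the known Fourier duality for 1-motives, see \cite{AM}.
\end{rmk}

\begin{rmk}\label{exotic}
Theorem \ref{auto} is false for arbitrary quasi-compact and quasi-separated spaces.
Our example is a thickening of the familiar bug-eyed plane.
Put
\[P=\C[a,b],\qquad H=P_{ab}/(P_a+P_b),\qquad D=P\oplus H,\]
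where $H$ is an ideal of square zero.
Let $\mathfrak n=(a,b)\oplus H$ be the ideal of the origin in $U=\Spec D$.
Its complement is $U^\circ=\mathbb A^2\setminus\{0\}$, on which $\sigma=-1$ acts freely.
Let $X_0$ be the quotient of $U$ by the \'etale equivalence relation $U\amalg U^\circ$ formed by the diagonal and the graph of $\sigma$.
It is quasi-compact and quasi-separated.
An object of $\qc(X_0)$ is a $D$-module $N$ with a $\sigma$-equivariant structure on $N|_{U^\circ}$.
In particular $\sigma$ acts on $\Gamma(U^\circ,N)$.

Define $\tau\colon P_{ab}\otimes_PN\to N$ by $\tau(p\otimes n)=[p/ab]\cdot n$, where $[p/ab]\in H$.
The values of $\tau$ are killed by $H$.
Those on the image of $N_a$ are killed by $b$, and those on the image of $N_b$ are killed by $a$.
So the values of $\tau$ on $\Gamma(U^\circ,N)$ are killed by $\mathfrak n$.
Put
\[z\colon N\longrightarrow N,\qquad z(n)=\tau\bigl(\sigma(n|_{U^\circ})\bigr).\]
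Then $z$ is $\C$-linear and $z(\mathfrak nN)=\mathfrak nz(N)=0$.
So $z$ is $D$-linear and vanishes on $U^\circ$, and it defines an endomorphism of the identity functor of $\qc(X_0)$.
Let $L_+$ and $L_-$ be the line bundles given by $N=D$, with the trivial equivariant structure and its twist by the sign.
On $L_\pm$ the map $z$ is multiplication by $\pm\varepsilon$, where $\varepsilon=[1/ab]\neq0$.
Thus the centre of $\qc(X_0)$ is strictly larger than $\Gamma(X_0,\cO)$.

Now let $X=X_0\times\mathbb A^1$, with coordinate $w$ on the second factor.
An object of $\qc(X)$ is a pair $(M,w)$, with $M\in\qc(X_0)$ and $w\in\End(M)$.
The formula
\[F(M,w)=(M,w+z)\]
defines a $\C$-linear autoequivalence.
The sheaves $M_\pm=(L_\pm,0)$ differ by a line bundle, so their pullbacks along any morphism have the same annihilator.
On the other hand, for the \'etale cover $u\colon\Spec D[w]\to X$, the modules
\[u^*FM_\pm=D[w]/(w\mp\varepsilon)\]
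have different annihilators.
So $u^*F$ is not a pullback twisted by a line bundle.
In particular $F$ does not lie in $\Aut(X)\ltimes\Pic(X)$.
\end{rmk}

\begin{rmk}
Under the hypotheses of Theorem \ref{auto}, the assignment $F\mapsto f$ respects composition.
We do not know whether it does so in general.
Proposition \ref{invertible} shows only that the morphisms attached to $F$ and $F^{-1}$ are inverse up to an automorphism acting unipotently on the strict henselisations.
\end{rmk}

\end{document}
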